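\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{cmll}
\usepackage{proof}
\usepackage{hyperref}

\newcommand{\mypar}[1]{\smallskip\noindent{\bf #1}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dual}[1]{#1^{\bot}}
\newcommand{\lts}[1]{\xrightarrow{#1}}
\newcommand{\seq}{\Vdash}
\newcommand{\br}[2]{[^{#1}\,#2]}
\newcommand{\dbr}[1]{[\![#1]\!]}
\newcommand{\tr}{\mathsf{tr}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\mQ}{\mathcal{Q}}
\newcommand{\mX}{\mathcal{X}}
\newcommand{\fin}{\varnothing\bullet\sigma_\epsilon}

\begin{document}
\title{A Short Proof that Forwarders Capture Asynchronous Multiparty Compatibility}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Forwarders and Multiparty Compatibility: A Short Proof}
\institute{}
\maketitle

\begin{abstract}
  Session types describe how the participants of a protocol use their
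  endpoints. A family of such types is \emph{multiparty compatible}
  when every asynchronous run ends with no participant waiting and no
  message left over. Carbone, Marin and Sch\"urmann proved that this
  holds exactly when the dual types are inhabited by a
  \emph{forwarder}, a process typed in a refinement of classical linear
  logic. Their proof rests on the invertibility of all forwarder rules.

  We prove the same theorem, for all connectives, without invertibility
  and without transforming any derivation. One induction gives both
  directions. Its only non-definitional ingredient is that appending to
  a non-empty queue commutes with removing its first message.
\end{abstract}

\section{Introduction}\label{sec:intro}
Session types~\cite{HVK98} assign to each end of a channel the
communications to be performed on it. With two participants they can be
read as propositions of linear logic~\cite{CP10,W14}, and duality of
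propositions is then the test that the two ends fit together.

With more participants~\cite{HYC16}, duality can be replaced by
\emph{coherence}~\cite{CLMSW16}. Both tests reject some protocols that
run correctly once messages are buffered. The semantic notion of
\emph{multiparty compatibility}~\cite{DY13,GPPSY21} accepts these
protocols, because it is defined by running the types against FIFO
queues. Carbone, Marin and Sch\"urmann~\cite{CMS23} gave it a logical
counterpart, a proof system for \emph{forwarders}. Their main
result~\cite[Theorem~1]{CMS23} says that \emph{a context is multiparty
compatible if and only if some forwarder is typed by its annotated
dual}.

The difficulty is that a forwarder fixes one order in which the
endpoints act, while compatibility speaks about all orders. The proof
in~\cite{CMS23} bridges this gap by rearranging the forwarder. It shows
that every rule is invertible, using for each rule an induction on
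derivations with a case for each possible last rule. A failing run is
then turned into a proof branch that contradicts invertibility. A
further induction gives the other direction.

We leave the forwarder as it is and rearrange the run. If the forwarder
starts at endpoint $x$, then every maximal run contains a step of $x$,
and the first such step can be moved to the front. After that, the
induction hypothesis applies. This move is the classical argument behind
partial-order reduction~\cite{V91,G96}. Our contribution is the
observation that it suffices for the whole theorem and needs no analysis
of pairs of rules.

\mypar{Outline and key contributions.} This paper provides
\begin{itemize}
\item one commutation lemma that covers all connectives at once
  (\S~\ref{sec:compat});
\item a proof of both directions of the characterisation by a single
  induction, with invertibility as a consequence
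  (\S~\ref{sec:forwarders}).
\end{itemize}
An example is given in \S~\ref{sec:preview} and the types are recalled
in \S~\ref{sec:prelim}. Earlier work is discussed in
\S~\ref{sec:related}, and \S~\ref{sec:conclusions} concludes. The
definitions are those of~\cite{CMS23}, but no result of that paper, or
of any other, is used.

\section{Preview}\label{sec:preview}
In the \emph{criss-cross} protocol of~\cite{CMS23}, two participants
each send a message before receiving the other's. Seen from a forwarder
placed between them, the types are
\[
  x:\dual a\parr^{y}(\dual b\otimes^{y}\bot^{y}),\qquad
  y:b\parr^{x}(a\otimes^{x}\one^{x}).
\]
Here $\parr^{y}$ puts a message in the queue towards $y$, and
$\otimes^{y}$ takes one from the queue coming from $y$. One forwarder
accepts the message of $x$, then that of $y$, delivers both, and closes
the session.

Consider a maximal run that starts with $y$ instead. The step of $y$
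does not disable the step of $x$, so the run must perform the latter at
some point. Exchanging the two steps changes neither the actions
performed nor the final state. The new run starts as the forwarder does,
and what remains is the same question about smaller types.

\section{Types and Classical Linear Logic}\label{sec:prelim}
\mypar{Types.} Types are the formulas of classical linear logic:
\[
  A ::= a \mid \dual a \mid \one \mid \bot \mid A\otimes A \mid A\parr A
  \mid A\oplus A \mid A\with A \mid \oc A \mid \wn A .
\]
A \emph{context} $\Delta$ assigns types to finitely many distinct
endpoints.

\mypar{Duality.} The involution $\dual{(\cdot)}$ exchanges $a$ with
$\dual a$, $\one$ with $\bot$, $\otimes$ with $\parr$, $\oplus$ with
$\with$, and $\oc$ with $\wn$ throughout a formula. It acts pointwise on
contexts.

\mypar{Processes.} Forwarders are written in a variant of Wadler's
CP~\cite{W14}. The terms appear in Fig.~\ref{fig:rules}. They only
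record derivations, and their reduction plays no part here.

\section{Multiparty Compatibility}\label{sec:compat}
\mypar{Extended types and queues.} An \emph{annotation} of a context
says, for each action, which other endpoints it involves. It turns types
into \emph{local types}:
\[
  B ::= a \mid \dual a \mid \one^{\tilde u} \mid \bot^{u}
  \mid A\otimes^{\tilde u}B \mid A\parr^{u}B
  \mid B\oplus^{u}B \mid B\with^{\tilde u}B
  \mid \oc^{\tilde u}B \mid \wn^{u}B .
\]
Here $\tilde u=u_1,\dots,u_n$ is a non-empty list of distinct endpoints,
and the annotations in the type of $x$ name endpoints other than $x$.
The payloads $A$ carry no annotation.

A \emph{message} is a type $A$ or one of the tokens $\ast,\mL,\mR,\mQ$.
A \emph{configuration} $S=\Delta\bullet\sigma$ consists of an annotated
context and a finite FIFO queue $\sigma(x,y)$ of messages for each
ordered pair of endpoints. In $\sigma_\epsilon$ all queues are empty,
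and $\fin$ is the \emph{final} configuration. We let $\mX$ range over
$\{\mL,\mR\}$.

\begin{definition}[Type-Context Semantics]\label{def:sem}
  A \emph{step} $S\lts{\alpha}S'$ of an endpoint $x$ is local or global.
  The \emph{local} steps are listed below. Such a step is available when
  $x$ has the given type and each message to be removed is first in its
  queue. It changes only what its row indicates.
  \[\small
  \renewcommand{\arraystretch}{1.25}
  \begin{array}{l@{\quad}l@{\quad}l@{\quad}l}
    \text{type of }x & \text{label} & \text{effect on queues}
      & \text{new type}\\ \hline
    \bot^{u} & x\bot u & \text{append }\ast\text{ to }\sigma(x,u)
      & x\text{ is deleted}\\
    A\parr^{u}B & x\parr u & \text{append }A\text{ to }\sigma(x,u) & B\\
    B_{\mL}\with^{\tilde u}B_{\mR} & x\with_{\mX}\tilde u
      & \text{append }\mX\text{ to each }\sigma(x,u_i) & B_{\mX}\\
    A\otimes^{\tilde u}B & \tilde u\otimes x[A,\{A_i\}_i]
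      & \text{remove }A_i\text{ from each }\sigma(u_i,x) & B\\
    B_{\mL}\oplus^{u}B_{\mR} & u\oplus_{\mX}x
      & \text{remove }\mX\text{ from }\sigma(u,x) & B_{\mX}\\
    \wn^{u}B & u\,\wn\,x & \text{remove }\mQ\text{ from }\sigma(u,x) & B
  \end{array}
  \]
  The \emph{global} steps of $x$ prescribe the entire configuration:
  \[\small
  \begin{array}{rcl}
    x:\dual a,\ y:a\bullet\sigma_\epsilon
      & \lts{x\leftrightarrow y} & \fin\\
    x:\one^{\tilde u}\bullet\sigma_\epsilon[\{(u_i,x)\mapsto\ast\}_i]
      & \lts{\tilde u\,\one\,x} & \fin\\
    \{u_i:\wn^{v_i}B_i\}_i,\ x:\oc^{\tilde u}B\bullet\sigma_\epsilon
      & \lts{x\,\oc\,\tilde u}
      & \{u_i:\wn^{v_i}B_i\}_i,\ x:B\bullet
        \sigma_\epsilon[\{(x,u_i)\mapsto\mQ\}_i]
  \end{array}
  \]
\end{definition}
An endpoint is \emph{enabled} at $S$ if it has a step from $S$. The
label $\tilde u\otimes x[A,\{A_i\}_i]$ \emph{spawns} the unannotated
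context $x:A,\{u_i:A_i\}_i$. Other labels spawn nothing.

The \emph{size} of a configuration is the number of occurrences of
atoms, units and connectives in its context and its queues. The target
of a step from $S$ is smaller than $S$, and so is the context it spawns,
if any. Hence all sequences of steps are finite, and the recursion in
Definition~\ref{def:compat} below is well founded.

\begin{definition}[Live Path]
  A \emph{path} is a sequence of consecutive steps. It is \emph{maximal}
  if its last configuration has no step, and \emph{live} if its last
  configuration is final.
\end{definition}

\begin{definition}[Multiparty Compatibility]\label{def:compat}
  A configuration is \emph{executable} if every maximal path from it is
  live and has only safe labels. A label is \emph{safe} if the context
  it spawns, if any, has an annotation $\Theta$ with
  $\Theta\bullet\sigma_\epsilon$ executable. A context
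  $\Delta\neq\varnothing$ is \emph{multiparty compatible} if
  $\dual\Delta$ has an annotation $\Theta$ with
  $\Theta\bullet\sigma_\epsilon$ executable.
\end{definition}

\mypar{Relationship to Previous Definitions.} These are Definitions 1--3
of~\cite{CMS23}, with the local steps put in a table. Safety is our name
for the condition there that the dual of a spawned context be multiparty
compatible. The annotations on $\oc$ and $\wn$ are interchanged in
Definition~1 of that paper. We follow its grammar and its proof rules,
which also make the lists $\tilde u$ non-empty and the sender and
receiver distinct.

\mypar{Properties of the Semantics.} We need just one.

\begin{lemma}[Commutation]\label{lem:swap}
  Let $x$ be enabled at $S$, and let $S\lts{\beta}T$ be a step of an
  endpoint $y\neq x$. Then
  \begin{enumerate}
  \item $x$ is enabled at $T$;
  \item for each step $T\lts{\alpha}U$ of $x$, there is $S'$ with
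    $S\lts{\alpha}S'\lts{\beta}U$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  When a global step is available, no other step is. Indeed, for the
  first two no endpoint has a type from the table, and for the third the
  other endpoints wait on empty queues. So the steps of $x$ and $y$ from
  $S$ are local.

  The labels available to $x$ depend only on its type and on the first
  messages of the queues it has to read. These queues are non-empty,
  since $x$ is enabled. The step $\beta$ leaves the type of $x$ alone
  and can only append to queues into $x$. Thus $x$ has the same labels
  at $T$ as at $S$. This gives the first claim and a step
  $S\lts{\alpha}S'$. By symmetry, $\beta$ is available at $S'$. The only
  queues that both steps can touch are $\sigma(x,y)$ and $\sigma(y,x)$,
  and on a non-empty queue, appending commutes with removing the first
  message. So both orders end in $U$. \qed
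\end{proof}

\section{Asynchronous Forwarders}\label{sec:forwarders}
\mypar{Contexts.} A forwarder context $\Gamma$ has entries
$\dbr\Psi\,x:C$, where $C$ is a local type or the mark $\cdot$ of a
terminated endpoint. The queue $\dbr\Psi$, omitted when empty, is a
sequence of boxes $\br{u}{m}$. Each box holds a token or a named type
$y:A$ that was received at $x$ and is destined for $u$. Adjacent boxes
with different destinations may be exchanged. We write
$\br{\tilde u}{m}$ for $\br{u_1}{m}\cdots\br{u_n}{m}$.

\mypar{Judgements and rules.} A \emph{forwarder} is a process $F$ with a
derivation of $F\seq\Gamma$ by the rules of Fig.~\ref{fig:rules}. These
are the rules of~\cite[Fig.~2]{CMS23}, with the two $\oplus$ rules
written as one schema and a misprint in the right premiss of $\otimes$
corrected ($C_i$ for $A_i$). The left premiss of $\otimes$ starts a new
session and may be given any annotation. In $\oc$ and $\wn$, the bound
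name $y$ stands for the continuation of $x$. We choose $y=x$, so that
annotations pointing to $x$ need no renaming.

\begin{figure}[t]
\[\small
\begin{array}{c}
  \infer[\textsc{Ax}]{x\leftrightarrow y\seq x:\dual a,\ y:a}{}
  \qquad
  \infer[\one]{x[\,]\seq\{\br{x}{\ast}\,u_i:\cdot\}_i,\ x:\one^{\tilde u}}{}
  \\[2ex]
  \infer[\bot]{x().P\seq\Gamma,\dbr\Psi\,x:\bot^{u}}
    {P\seq\Gamma,\dbr\Psi\br{u}{\ast}\,x:\cdot}
  \qquad
  \infer[\parr]{x(y).P\seq\Gamma,\dbr\Psi\,x:A\parr^{u}B}
    {P\seq\Gamma,\dbr\Psi\br{u}{y:A}\,x:B}
  \\[2ex]
  \infer[\otimes]
    {x[y\triangleright P].Q\seq\Gamma,
      \{\br{x}{y_i:A_i}\dbr{\Psi_i}\,u_i:C_i\}_i,\
      \dbr\Psi\,x:A\otimes^{\tilde u}B}
    {P\seq\{y_i:A_i\}_i,\ y:A
     & Q\seq\Gamma,\{\dbr{\Psi_i}\,u_i:C_i\}_i,\ \dbr\Psi\,x:B}
  \\[2ex]
  \infer[\with]
    {x.\mathsf{case}(P,Q)\seq\Gamma,\dbr\Psi\,x:B_{\mL}\with^{\tilde u}B_{\mR}}
    {P\seq\Gamma,\dbr\Psi\br{\tilde u}{\mL}\,x:B_{\mL}
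     & Q\seq\Gamma,\dbr\Psi\br{\tilde u}{\mR}\,x:B_{\mR}}
  \\[2ex]
  \infer[\oplus_{\mX}]
    {x[\mathsf{in}_{\mX}].P\seq\Gamma,\br{x}{\mX}\dbr{\Psi'}\,u:C,\
      \dbr\Psi\,x:B_{\mL}\oplus^{u}B_{\mR}}
    {P\seq\Gamma,\dbr{\Psi'}\,u:C,\ \dbr\Psi\,x:B_{\mX}}
  \\[2ex]
  \infer[\oc]
    {\oc x(y).P\seq\{u_i:\wn^{v_i}B_i\}_i,\ x:\oc^{\tilde u}B}
    {P\seq\{u_i:\wn^{v_i}B_i\}_i,\ \br{\tilde u}{\mQ}\,y:B}
  \\[2ex]
  \infer[\wn]
    {\wn x[y].P\seq\Gamma,\br{x}{\mQ}\dbr{\Psi'}\,u:C,\
      \dbr\Psi\,x:\wn^{u}B}
    {P\seq\Gamma,\dbr{\Psi'}\,u:C,\ \dbr\Psi\,y:B}
\end{array}
\]
\caption{The forwarder rules of Carbone, Marin and Sch\"urmann}
\label{fig:rules}
\end{figure}

\mypar{Relation to Multiparty Compatibility.} From now on we consider
only configurations reachable from one with empty queues. In such a
configuration, unless it is final, every deleted endpoint still has its
$\ast$ in a queue, because only the $\one$-step removes that token.

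We write $S=\Delta\bullet\sigma$ as a forwarder context $\tr(S)$ as
follows. It has an entry $\dbr{\Psi_x}\,x:B$ for each $x:B$ in $\Delta$,
and an entry $\dbr{\Psi_x}\,x:\cdot$ for each $x$ outside $\Delta$ with
a non-empty outgoing queue. The boxes of $\dbr{\Psi_x}$ with destination
$u$ are the messages of $\sigma(x,u)$, in order, with fresh names for
the types. In particular $\tr(\Theta\bullet\sigma_\epsilon)=\Theta$.
Call $S$ \emph{derivable} if it is final or if $F\seq\tr(S)$ for some
$F$. The next lemma restates Fig.~\ref{fig:rules} in terms of steps.

\begin{lemma}[Rules as Steps]\label{lem:rules}
  A non-final configuration $S$ is derivable iff there is an endpoint
  $x$ enabled at $S$ such that, for every step $S\lts{\alpha}S'$ of $x$,
  the target $S'$ is derivable and the context spawned by $\alpha$, if
  any, has an annotation $\Theta$ with $\Theta\bullet\sigma_\epsilon$
  derivable.
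\end{lemma}
\begin{proof}
  By definition, $\tr(S)$ has a forwarder iff it is the conclusion of a
  rule whose premisses have forwarders. Adding $\br{u}{m}$ at the right
  end of the queue of $x$ is appending $m$ to $\sigma(x,u)$. Up to
  exchange of boxes, the queue of $u$ begins with $\br{x}{m}$ iff $m$ is
  first in $\sigma(u,x)$.

  So each of $\bot,\parr,\with,\otimes,\oplus,\wn$ applies at $x$
  exactly when the row of the table with that connective does. Its
  premisses are the translations of the targets of the steps of $x$, two
  for $\with$ and one otherwise. (A terminated entry persists in the
  translation, as it keeps its $\ast$.) Rule $\otimes$ has one more
  premiss, which is the spawned context up to renaming of endpoints.

  The rules \textsc{Ax}, $\one$ and $\oc$ apply to $\tr(S)$ exactly when
  $S$ is the source of the corresponding global step. The first two have
  no premiss, and their steps have a final target. The premiss of $\oc$
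  is the translation of its target. \qed
\end{proof}

\begin{theorem}[{\cite[Theorem 1]{CMS23}}]\label{thm:main}
  A context $\Delta$ is multiparty compatible iff there are an
  annotation $\Theta$ of $\dual\Delta$ and a forwarder $F$ with
  $F\seq\Theta$.
\end{theorem}
\begin{proof}
  Both sides fail for $\Delta=\varnothing$. Otherwise it is enough to
  show that a configuration $S$ is executable iff it is derivable. We do
  so by induction on its size. The final configuration is both, so let
  $S$ be non-final. Targets of steps and spawned contexts are smaller
  than $S$. By Lemma~\ref{lem:rules} and the induction hypothesis, $S$
  is therefore derivable iff
  \begin{quote}
    $(\dagger)$\quad some endpoint $x$ is enabled at $S$, and every step
    $S\lts{\alpha}S'$ of $x$ has $\alpha$ safe and $S'$ executable.
  \end{quote}

  Suppose that $S$ is executable. The empty path is not live, so it is
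  not maximal, and some endpoint is enabled. Any step $S\lts{\alpha}S'$,
  followed by any maximal path from $S'$, is a maximal path from $S$.
  Hence $\alpha$ is safe and $S'$ is executable, and $(\dagger)$ holds
  for every enabled $x$.

  Conversely, suppose that $(\dagger)$ holds for $x$, and let $\pi$ be a
  maximal path from $S$. By Lemma~\ref{lem:swap}(1), $x$ stays enabled
  as long as only other endpoints move. So $\pi$ contains a step of $x$.
  Write $\pi=\beta_1\cdots\beta_k\,\alpha\,\pi'$, where $\alpha$ is the
  first one. By $k$ applications of Lemma~\ref{lem:swap}(2),
  \[
    \alpha\,\beta_1\cdots\beta_k\,\pi'
  \]
  is a path from $S$ with the same last configuration as $\pi$. By
  $(\dagger)$, $\alpha$ is safe and $\beta_1\cdots\beta_k\,\pi'$ is a
  maximal path from an executable configuration. Thus $\pi$ is live and
  all its labels are safe. \qed
\end{proof}

\mypar{A Note on Invertibility.} The proof shows that, when $S$ is
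derivable, $(\dagger)$ holds for \emph{every} enabled endpoint. So any
rule that applies to $\tr(S)$ has derivable premisses, with a suitable
annotation for a spawned context. This is the invertibility property
of~\cite[Proposition~3]{CMS23} for all contexts that occur in proof
search from empty queues. Applying it step by step shows that every
maximal path from an executable configuration is a branch of some
forwarder derivation.

The same freedom shows that it does not matter whether the senders in
rules $\otimes$, $\oplus$ and $\wn$ are allowed to be terminated. One
can postpone $\bot$ until no other step is available. Appending $\ast$
enables no step other than $\one$, so only $\bot$ and $\one$ follow.

\section{Related Work}\label{sec:related}
Theorem~\ref{thm:main} and the system it concerns are due to Carbone,
Marin and Sch\"urmann~\cite{CMS23}, and we know of no later proof. Their
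earlier report~\cite{CMS21} justifies communication through forwarders
by multiparty cut elimination. Our Lemma~\ref{lem:rules} plays the role
of Lemma~1 of~\cite{CMS23}, and building a forwarder by following
enabled steps is also their idea. The proofs differ in the passage from
one order to all orders. Theirs needs eight invertibility statements,
one for each rule with premisses, each proved by its own induction over
derivations. Ours needs only Lemma~\ref{lem:swap}, which concerns two
consecutive steps, involves no induction, and treats the six local
connectives alike. The independence of distinct endpoints underlies both
proofs. Stating it for steps removes the case analysis and lets one
induction serve both directions.

Persistence and commutativity were isolated by Keller~\cite{K75} as
sources of determinacy in asynchronous computation. Moving an action to
the front of a maximal path is the standard way to prove that Valmari's
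stubborn sets~\cite{V91} and Godefroid's persistent
sets~\cite[Chapter~4]{G96} preserve deadlocks, and we take the argument
from there. In that language, Lemma~\ref{lem:rules} says that a
forwarder derivation is a search that expands one endpoint at each node.
Lemma~\ref{lem:swap} says that the steps of one endpoint form a
persistent set.

Lange and Yoshida~\cite{LY19} group transitions by participant in the
same way, to speed up the checking of bounded multiparty compatibility
for communicating automata. Barbanera and
Dezani-Ciancaglini~\cite{BD26} type asynchronous sessions with a rule
that may expand a single participant. Their satisfaction preservation
lemma is analogous to Lemma~\ref{lem:swap}(1), and they obtain lock
freedom through subject reduction. For synchronous sessions, Pischke and
Yoshida~\cite{PY26} build a global type from any safe and live context
by following one fair schedule. These works use other calculi and do not
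treat the characterisation by forwarders.

\section{Conclusions and Future Work}\label{sec:conclusions}
Compatibility asks that all enabled endpoints lead to success, while
derivability asks this of one enabled endpoint. The two conditions agree
because a step of one endpoint can be neither disabled nor altered by
the others.

\mypar{Process Composition.} The second result of~\cite{CMS23}, the
admissibility of the multiparty cut \textsc{MCutF}, is a separate
statement. We neither use nor reprove it.

\mypar{Recursion.} Finiteness of paths supports the induction and forces
an enabled endpoint to move eventually. An extension to recursive types
would need a coinductive argument for the first purpose and a fairness
assumption for the second. We leave this open.

\begin{thebibliography}{99}
\bibitem{BD26} Barbanera, F., Dezani-Ciancaglini, M.: Asynchronous
  multiparty sessions with mixed choice. arXiv:2604.06872 (2026)
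\bibitem{CP10} Caires, L., Pfenning, F.: Session types as intuitionistic
  linear propositions. In: CONCUR 2010. LNCS, vol. 6269, pp. 222--236.
  Springer (2010)
\bibitem{CLMSW16} Carbone, M., Lindley, S., Montesi, F., Sch\"urmann,
  C., Wadler, P.: Coherence generalises duality: a logical explanation
  of multiparty session types. In: CONCUR 2016. LIPIcs, vol. 59 (2016)
\bibitem{CMS21} Carbone, M., Marin, S., Sch\"urmann, C.: Forwarders as
  process compatibility, logically. arXiv:2112.07636 (2021)
\bibitem{CMS23} Carbone, M., Marin, S., Sch\"urmann, C.: A logical
  interpretation of asynchronous multiparty compatibility.
  arXiv:2305.16240 (2023)
\bibitem{DY13} Deni\'elou, P.-M., Yoshida, N.: Multiparty compatibility
  in communicating automata: characterisation and synthesis of global
  session types. In: ICALP 2013. arXiv:1304.1902 (2013)
\bibitem{GPPSY21} Ghilezan, S., Pantovi\'c, J., Proki\'c, I., Scalas,
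  A., Yoshida, N.: Precise subtyping for asynchronous multiparty
  sessions. Proc. ACM Program. Lang. \textbf{5}(POPL) (2021)
\bibitem{G96} Godefroid, P.: Partial-Order Methods for the Verification
  of Concurrent Systems. LNCS, vol. 1032. Springer (1996)
\bibitem{HVK98} Honda, K., Vasconcelos, V.T., Kubo, M.: Language
  primitives and type discipline for structured communication-based
  programming. In: ESOP 1998. LNCS, vol. 1381, pp. 122--138. Springer
  (1998)
\bibitem{HYC16} Honda, K., Yoshida, N., Carbone, M.: Multiparty
  asynchronous session types. J. ACM \textbf{63}(1) (2016)
\bibitem{K75} Keller, R.M.: A fundamental theorem of asynchronous
  parallel computation. In: Parallel Processing. LNCS, vol. 24,
  pp. 102--112. Springer (1975)
\bibitem{LY19} Lange, J., Yoshida, N.: Verifying asynchronous
  interactions via communicating session automata. In: CAV 2019. Full
  version: arXiv:1901.09606 (2019)
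\bibitem{PY26} Pischke, K., Yoshida, N.: Top-down = bottom-up: sound and
  complete characterisations of liveness by multiparty global protocols.
  Proc. ACM Program. Lang. \textbf{10}(OOPSLA2), Article 406 (2026)
\bibitem{V91} Valmari, A.: Stubborn sets for reduced state space
  generation. In: Advances in Petri Nets 1990. LNCS, vol. 483,
  pp. 491--515. Springer (1991)
\bibitem{W14} Wadler, P.: Propositions as sessions. J. Funct. Program.
  \textbf{24}(2--3), 384--418 (2014)
\end{thebibliography}
\end{document}
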